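\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Weighted Tur\'an problems: all hypergraphs with three edges,\\ and a counterexample for the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James, Lidick\'y and Mubayi determined the weighted Tur\'an densities of the $3$-graph $F_5$. We extend their theorem to every hypergraph $F$ with three edges, in every uniformity:
\[
\pi_\N(F,3k+1)=\pi_\N(F,3k+2)=k,\qquad \pi_\N(F,3k+3)=k+\pi(F).
\]
Negative weights are allowed, and the error terms do not depend on $k$. We prove linear stability in every case in which stability holds. We determine the weighted Tur\'an numbers of $F_5$ for all $n\ge5$ in terms of its ordinary Tur\'an number, and prove an exact result for generalized triangles of every uniformity. The pattern breaks down at four edges: we disprove the conjecture of James, Lidick\'y and Mubayi on the tetrahedron.
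\end{abstract}

\section{Introduction}

Let $F$ be an $r$-uniform hypergraph ($r$-graph), $r\ge2$, without isolated vertices, and let $|V|=n\ge v(F)$. A \emph{weighting} is a function $w:\binom Vr\to\Z$. For $U\subseteq V$, let $w(U)$ be the total weight of the $r$-subsets of $U$, and put $\|w\|=\sum_e|w(e)|$. We call $w$ \emph{$(F,t)$-free} if every copy of $F$ in $\binom Vr$ has total weight less than $t$.

Let $\ex_\Z(n,F,t)$ be the maximum of $w(V)$ over all $(F,t)$-free weightings, and let $\ex_\N(n,F,t)$ be the maximum over the nonnegative ones. After division by $\binom nr$, both are nonincreasing in $n$. Their limits are denoted by $\pi_\Z(F,t)$ and $\pi_\N(F,t)$. We write $\ex(n,F)$ and $\pi(F)$ for the ordinary Tur\'an number and density.

\subsection*{Previous results}

For complete graphs, the problem was studied by Bondy and Tuza~\cite{BT} and solved asymptotically by F\"uredi and K\"undgen~\cite{FK}. The first tight result for $3$-graphs, and to our knowledge the best result to date, is due to James, Lidick\'y and Mubayi~\cite{JLM}. For $F_5=\{abc,abd,cde\}$ they proved
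\[
\pi_\N(F_5,3k+1)=\pi_\N(F_5,3k+2)=k,\qquad \pi_\N(F_5,3k+3)=k+\tfrac29 .
\]
They also proved stability, and found $\ex_\N(n,F_5,t)$ for $n$ above an unspecified threshold depending on $t$. For the tetrahedron $K_4^3$ they conjectured that, for all $k\ge0$,
\begin{equation}\label{conj}
\begin{gathered}
\pi_\N(K_4^3,4k+1)=\pi_\N(K_4^3,4k+2)=k,\\
\pi_\N(K_4^3,4k+3)=k+\pi(K_4^{3-}),\qquad \pi_\N(K_4^3,4k+4)=k+\pi(K_4^3),
\end{gathered}
\end{equation}
where $K_4^{3-}$ is the tetrahedron minus an edge.

\subsection*{New results}

Throughout, $k\ge0$ is an integer and $*$ stands for either $\N$ or $\Z$. \emph{All implicit constants, and all thresholds for ``large $n$'', depend only on $r$.}

\begin{theorem}\label{main}
For every $r$-graph $F$ with three edges and every $n\ge v(F)$,
\begin{align*}
\ex_*(n,F,3k+1)&=k\tbinom nr,\\
\ex_*(n,F,3k+2)&=k\tbinom nr+O(n^{r-1}),\\
\ex_*(n,F,3k+3)&=k\tbinom nr+\ex(n,F)+O(n^{r-1}).
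\end{align*}
In particular, $\pi_*(F,3k+1)=\pi_*(F,3k+2)=k$ and $\pi_*(F,3k+3)=k+\pi(F)$.
\end{theorem}

The main theorem of~\cite{JLM} is the density statement for $F=F_5$ and $*=\N$. Theorem~\ref{main} also covers $K_4^{3-}$, whose Tur\'an density is unknown. It gives all weighted densities explicitly whenever $\pi(F)$ is known, as in the following cases.
\begin{itemize}
\item The \emph{expanded triangle} $\{X\cup Y,X\cup Z,Y\cup Z\}$, where $X,Y,Z$ are disjoint sets of size $r/2$, has density $1/2$~\cite{Fr}.
\item The $4$-graph with three edges on five vertices has density $1/4$~\cite{GS}.
\item The \emph{generalized triangle} $T_r$ has edges $\{1,\dots,r\}$, $\{1,\dots,r-1,r+1\}$ and $\{r,\dots,2r-1\}$, so $T_3=F_5$. For $r=4,5,6$ its Tur\'an number is known for large $n$~\cite{Pi,NY}.
\end{itemize}

Our stability theorem is linear in the weight deficit, and it identifies the only exception.

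\begin{theorem}\label{stab}
Let $F$ be an $r$-graph with three edges, let $n$ be large, and let $w$ be an $(F,t)$-free weighting. There is $C=C(r)$ for which the following hold.
\begin{enumerate}
\item[(a)] If $t=3k+1$, then $\|w-k\|\le C\big(k\binom nr-w(V)\big)$.
\item[(b)] If $t=3k+2$ and $F$ is not an expanded triangle, then
\[
\|w-k\|\le(2r+2)\Big(k\tbinom nr-w(V)\Big)+Cn^{r-1}.
\]
If $F$ is an expanded triangle, stability fails: some $(F,3k+2)$-free weighting has all weights in $\{k-1,k+1\}$ and total weight $k\binom nr+O(n^{r-1})$.
\item[(c)] If $t=3k+3$, then $H=\{e:w(e)>k\}$ is $F$-free and
\[
\big(\ex(n,F)-|H|\big)+\tfrac14\|w-k-\one_H\|\le k\tbinom nr+\ex(n,F)-w(V)+Cn^{r-1}.
\]
\end{enumerate}
\end{theorem}

For comparison, give weight $2$ to the edges of an $F$-free $r$-graph and weight $0$ to its non-edges. This weighting is $(F,5)$-free. Thus Theorems~\ref{main} and~\ref{stab}(b) contain Sidorenko's bound $\pi(F)\le1/2$ for three-edge hypergraphs (see~\cite{HLZZZ}). They also contain the theorem of Hou, Liu, Zhang, Zhao and Zhu~\cite{HLZZZ} that only expanded triangles attain this bound.

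Next, we remove the threshold from the exact results of~\cite{JLM}, and extend the case $t=3k+3$ to all uniformities.

\begin{theorem}\label{exact}
\begin{enumerate}
\item[(a)] For all $n\ge6$, $\ex_*(n,F_5,3k+2)=k\binom n3+\lfloor n/3\rfloor$. For $n=5$ and $k\ge1$, the value is $10k+2$.
\item[(b)] For all $n\ge5$, $\ex_*(n,F_5,3k+3)=k\binom n3+\ex(n,F_5)$.
\item[(c)] For all $r\ge3$ and $n\ge n_0(r)$, $\ex_*(n,T_r,3k+3)=k\binom nr+\ex(n,T_r)$.
\end{enumerate}
In (b) with $n\ge6$, and in (c), the extremal weightings are exactly the functions $k+\one_H$ with $H$ extremal for the unweighted problem.
\end{theorem}

Recall that $\ex(n,F_5)=\lfloor\frac n3\rfloor\lfloor\frac{n+1}3\rfloor\lfloor\frac{n+2}3\rfloor$ for $n\ge33$~\cite{FF,KM}.

Theorem~\ref{main} says that, for three edges, two consecutive weights are always asymptotically optimal. Conjecture~\eqref{conj} asserts the same for the four-edge hypergraph $K_4^3$. This is false.

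\begin{theorem}\label{counter}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $\pi_\N(K_4^3,4k+3)\ge k+2\sqrt7-5>k+0.2915>k+\pi(K_4^{3-})$.
\item[(b)] For every $r\ge4$, $\pi_\N\big(K_{r+1}^r,(r+1)k+2\big)>k$.
\end{enumerate}
\end{theorem}

The last inequality in (a) uses the bound $\pi(K_4^{3-})\le0.2871$ of Baber and Talbot~\cite{BaT}. Together with the flag algebra bound in~\cite{JLM}, part (a) gives
\[
1.2915<\pi_\N(K_4^3,7)<1.3015.
\]
We do not settle the cases $4k+2$ and $4k+4$ of~\eqref{conj}. Part (b) shows that the analogue of the case $4k+2$ fails in every higher uniformity.

Several devices below are classical. Treating disjoint sets as vertices of a graph, and the parity construction, come from Frankl~\cite{Fr}. We also use Zykov's vertex cloning and Simonovits's progressive induction. Deleting the vertices of a heavy edge is used in~\cite{JLM} as well.

\section{Four lemmas}

In this section and the next, $F=\{E_1,E_2,E_3\}$. Call $w$ \emph{$s$-bounded} if every copy of $F$ has weight at most $s$. Then $w$ is $(F,3k+s+1)$-free if and only if $w-k$ is $s$-bounded. So it suffices to study $s$-bounded weightings with $s\in\{0,1,2\}$. Their individual weights may be arbitrarily large, and the first lemma controls them on average.

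\begin{lemma}\label{norm}
If $n\ge4r$ and $w$ is $s$-bounded, then $\|w-\frac s3\|\le C(r)\big(\frac s3\binom nr-w(V)\big)$.
\end{lemma}

\begin{proof}
First let $n=4r$, and let $u$ be any real function on $\binom Vr$. Let $\sigma$ be the average of $u(e)^2$. For $0\le\ell<r$, let $\gamma_\ell$ be the average of $u(e)u(f)$ over pairs with $|e\cap f|=\ell$.

There are four $r$-sets in $V$ whose pairwise intersections all have size $\ell$. Permute them randomly and take the expected square of their total weight. This gives $4\sigma+12\gamma_\ell\ge0$. Hence the weight $S$ of a uniformly random copy of $F$ satisfies $\E S^2\ge3\sigma-6\sigma/3=\sigma$. It follows that $u\mapsto\E|S|$ is a norm. By equivalence of norms, $\E_e|u(e)|\le C'\,\E|S|$ for some $C'=C'(r)$.

For $u=w-s/3$ we always have $S\le0$, so $\E|S|=-3\E_eu(e)$. This proves the lemma for $n=4r$. For larger $n$, average over all $4r$-subsets of $V$.
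\end{proof}

For $0\le z\le r/2$, a \emph{$z$-triangle} is a triple
\[
(e_1,e_2,e_3)=(B\cup X_2\cup X_3,\ B\cup X_1\cup X_3,\ B\cup X_1\cup X_2),
\]
where $B,X_1,X_2,X_3\subseteq V$ are disjoint, $|X_i|=z$ and $|B|=r-2z$. In particular, a $0$-triangle is one $r$-set taken three times.

Let $K$ be the set of vertices lying in at least two edges of $F$. Put
\[
K_i=K\cap E_i,\qquad z=z(F)=\max\{0,|K|-r\}.
\]
We claim that $z\le r/2$, with equality only for an expanded triangle, and that
\begin{equation}\label{inj}
\text{for each $z$-triangle there is an injection $\psi:K\to V$ with $\psi(K_i)\subseteq e_i$ for $i=1,2,3$.}
\end{equation}
This is clear if $z=0$, so let $z\ge1$. The three sets $K\setminus K_i$ are disjoint, and each has size at least $|K|-r=z$. Thus $3z\le|K|=r+z$. If equality holds, these sets partition $K$ and each $K_i$ has size $r$, so $F$ is an expanded triangle. To get~\eqref{inj}, map $z$ vertices of $K\setminus K_i$ onto $X_i$ for each $i$, and map the remaining $r-2z$ vertices onto $B$.

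The next lemma replaces $F$ by the $z$-triangle at a small cost.

\begin{lemma}\label{fold}
Let $n$ be large, $s\in\{1,2\}$, and let $w$ be $s$-bounded. There is a weighting $u$ with
\[
\|w-u\|=O(n^{r-1}+\|w\|/n)
\]
such that $u(e_1)+u(e_2)+u(e_3)\le s$ for every $z(F)$-triangle.
\end{lemma}

\begin{proof}
Let $I=\{|K_1|,|K_2|,|K_3|\}$. For $P\subseteq V$ with $|P|\in I$, define
\[
\mu(P)=\min_{\substack{U\subseteq V\setminus P\\ |U|\le3r}}\ \max\{w(e):P\subseteq e,\ e\cap U=\emptyset\}.
\]
Let $u(e)$ be the minimum of $w(e)$ and all $\mu(P)$ with $P\subseteq e$ and $|P|\in I$.

Given a $z$-triangle, take $\psi$ as in~\eqref{inj}. For $i=1,2,3$ in turn, extend $\psi(K_i)$ to an $r$-set $e_i'$ with
\[
w(e_i')\ge\mu(\psi(K_i))\ge u(e_i),
\]
adding only vertices outside $\psi(K)$ and outside the sets $e'_j$ already chosen. This is possible because at most $3r$ vertices must be avoided. The sets $e_1',e_2',e_3'$ form a copy of $F$, so $\sum_i u(e_i)\le s$.

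It remains to estimate
\begin{equation}\label{loss}
\|w-u\|\le\sum_{p\in I}\ \sum_{|P|=p}\ \sum_{e\supseteq P}\max\{0,w(e)-\mu(P)\}.
\end{equation}
The terms with $p=r$ vanish. Fix $P$ with $|P|=p=|K_i|<r$. Every $e\supseteq P$ with $w(e)>\mu(P)$ meets a fixed set $U$ attaining the minimum in $\mu(P)$. So there are at most $3rn^{r-p-1}$ such $e$.

For $A\subseteq P$, let $a(A)$ be the average of $|w(f)|$ over all $r$-sets $f\supseteq A$. As $n$ is large, at least half of these sets avoid any given $3r$ vertices outside $A$. Hence $\mu(P)\ge-2a(P)$.

Given $e\supseteq P$, fix a bijection $E_i\to e$ taking $K_i$ to $P$, and extend it to a uniformly random embedding of $F$. For $j\ne i$, let $A_j\subseteq P$ be the image of $E_i\cap E_j$. The image of $E_j$ is uniform among the $r$-sets that meet $e$ exactly in $A_j$. Since $w$ is $s$-bounded, taking expectations gives $w(e)\le s+2\sum_{j\ne i}a(A_j)$. Therefore
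\[
w(e)-\mu(P)\le2+6\sum_{A\subseteq P}a(A).
\]
The average of $\sum_{A\subseteq P}a(A)$ over all $p$-sets $P$ is $2^p\|w\|/\binom nr$. So the right side of~\eqref{loss} is $O\big(n^{r-1}(1+\|w\|/n^r)\big)$.
\end{proof}

For $s\in\{1,2\}$ and $x\in\Z$, put
\[
\varphi_s(x)=\begin{cases}2x-s&\text{if }x\ge1,\\ x&\text{if }x\le0.\end{cases}
\]

\begin{lemma}\label{match}
Let $n$ be large, $s\in\{1,2\}$ and $0\le z\le r/2$. If every $z$-triangle has weight at most $s$ under a weighting $u$, then
\[
\sum_e\varphi_s(u(e))\le O(n^{r-1}+\|u\|/n).
\]
\end{lemma}

\begin{proof}
If $z=0$, then $3u(e)\le2$, so $u\le0$ and we are done. Assume $z\ge1$.

First let $g$ be a weighting of the complete graph on $N\ge3$ vertices in which each triangle has weight at most $s$. As long as a positive edge remains, choose a remaining edge $xy$ of maximum weight and delete $x$ and $y$. The chosen edges form a matching $M$.

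Consider another vertex $v$ that is present when $xy$ is chosen, and suppose that $b=g(xv)\ge g(yv)$. If $b\ge1$, then
\[
g(yv)\le s-g(xy)-b\le s-2b=-\varphi_s(b)\le0.
\]
Thus $\varphi_s(g(xv))+\varphi_s(g(yv))\le0$, and this also holds if $b\le0$. The edges left at the end are nonpositive. Hence $\sum_e\varphi_s(g(e))\le2\sum_{xy\in M}g(xy)$.

Averaging over all triangles through $xy$ in the original graph gives
\[
g(xy)\le s+\frac1{N-2}\sum_{v\ne x,y}\big(|g(xv)|+|g(yv)|\big).
\]
Summing over $M$, we obtain $\sum_e\varphi_s(g(e))\le2N+4\|g\|/(N-2)$. Consequently
\begin{equation}\label{graph}
\E_e\,\varphi_s(g(e))\le\frac4{N-2}\big(1+\E_e|g(e)|\big).
\end{equation}

Now let $N=\lfloor(n-r)/z\rfloor+2$. Choose uniformly random disjoint sets $B,X_1,\dots,X_N\subseteq V$ with $|B|=r-2z$ and $|X_i|=z$. Apply~\eqref{graph} to $g(ij)=u(B\cup X_i\cup X_j)$ and take expectations. Each $B\cup X_i\cup X_j$ is a uniformly random $r$-set, so the lemma follows.
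\end{proof}

The last lemma is needed only for Theorem~\ref{stab}(b). The Kneser graph on the $z$-subsets of an $r$-set joins disjoint sets. We use the standard fact that, for $1\le z\le r/2$, it has degree $\binom{r-z}z$ and least eigenvalue $-\binom{r-z-1}{z-1}$~\cite{Lo}.

\begin{lemma}\label{expand}
Let $1\le z\le r/2$ and $\theta=z/(r-z)$. Let $H,G\subseteq\binom Vr$ be disjoint. Suppose that whenever two members of a $z$-triangle lie in $H$, the third lies in $G$. Then
\[
|H|\le\theta|G|+zn^{r-1}.
\]
\end{lemma}

\begin{proof}
For an $(r-z)$-set $R$, let $d_H(R)$ and $d_G(R)$ be the numbers of edges of $H$ and of $G$ containing $R$. Fix $e\in H$. For $X\in\binom ez$, put
\[
\mathcal A_X=\Big\{Y\in\tbinom{V\setminus e}z:(e\setminus X)\cup Y\in H\Big\},\qquad a_X=|\mathcal A_X|,\qquad m_X=d_G(e\setminus X).
\]
Write $X\sim X'$ if $X\cap X'=\emptyset$. If $X\sim X'$ and $Y\in\mathcal A_{X'}$, then $e$, $(e\setminus X')\cup Y$ and $(e\setminus X)\cup Y$ form a $z$-triangle. So $(e\setminus X)\cup Y\in G$. It follows that
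\begin{equation}\label{kn}
\mathcal A_X\cap\mathcal A_{X'}=\emptyset\ \text{ for }X\sim X',\qquad\text{and}\qquad \Big|\bigcup_{X'\sim X}\mathcal A_{X'}\Big|\le m_X .
\end{equation}

We claim that if every $a_X$ is positive, then
\begin{equation}\label{local}
\E_X\,\frac{m_X}{a_X}\ge\frac1\theta .
\end{equation}
Consider the unit vectors $h_X=\one_{\mathcal A_X}/\sqrt{a_X}$. On families of vectors indexed by $X$, use the inner product $\langle h,h'\rangle=\E_X\,h_X\cdot h'_X$. Let $T$ be the operator that averages over neighbours in the Kneser graph, and put $g=Th$. We have $\langle h,h\rangle=1$, and $\langle h,Th\rangle=0$ by~\eqref{kn}. The spectrum of $T$ lies in $[-\theta,1]$, so $(1-T)(T+\theta)$ is positive semidefinite. Hence
\[
\E_X\|g_X\|_2^2=\langle h,T^2h\rangle\le\theta .
\]
By~\eqref{kn}, $g_X$ has at most $m_X$ nonzero coordinates. Using $y+1/y\ge2$ and then Cauchy--Schwarz twice, we get
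\[
1\le\E_{X\sim X'}\sqrt{\frac{a_{X'}}{a_X}}=\E_X\frac{\|g_X\|_1}{\sqrt{a_X}}\le\E_X\sqrt{\frac{m_X}{a_X}}\,\|g_X\|_2\le\Big(\theta\,\E_X\frac{m_X}{a_X}\Big)^{1/2}.
\]
This proves~\eqref{local}.

Put $\varepsilon(e)=\sum_X\big(1-a_X/d_H(e\setminus X)\big)$, a sum of nonnegative terms. Then
\begin{equation}\label{peredge}
1-\varepsilon(e)\le\theta\,\E_X\frac{d_G(e\setminus X)}{d_H(e\setminus X)} .
\end{equation}
Indeed, this is trivial if $\varepsilon(e)\ge1$. Otherwise $a_X\ge(1-\varepsilon(e))\,d_H(e\setminus X)>0$ for all $X$, and~\eqref{local} applies.

Now sum~\eqref{peredge} over $e\in H$. Each $R$ occurs as $e\setminus X$ exactly $d_H(R)$ times. So the right sides sum to at most $\theta\sum_Rd_G(R)/\binom rz=\theta|G|$. Also $d_H(e\setminus X)-a_X\le zn^{z-1}$, since this difference counts only $z$-sets that meet $X$. Hence $\sum_e\varepsilon(e)\le\binom n{r-z}zn^{z-1}\le zn^{r-1}$.
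\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{stab}}

The lower bounds in Theorem~\ref{main} come from the nonnegative weightings $k$ and $k+\one_H$, where $H$ is an extremal $F$-free $r$-graph.

For the rest, subtract $k$, so that $w$ is $s$-bounded with $s\in\{0,1,2\}$. Averaging over the copies of $F$ gives
\begin{equation}\label{avg}
w(V)\le\tfrac s3\tbinom nr\qquad(n\ge v(F)).
\end{equation}
Together with Lemma~\ref{norm}, this proves both theorems for $s=0$. It also allows us to assume that $n$ is large.

Let $s\in\{1,2\}$. Put $\Delta=n^{r-1}+\|w\|/n$ and
\[
H=\{e:w(e)\ge1\},\qquad P=\sum_{e\in H}(w(e)-1),\qquad Q=\sum_{e\notin H}|w(e)|.
\]
Thus $w(V)=|H|+P-Q$ and $\|w\|=|H|+P+Q$. Take $u$ from Lemma~\ref{fold}. Since $u$ and $w$ are integer-valued, each of $|H|,P,Q$ changes by at most $\|w-u\|=O(\Delta)$ when $w$ is replaced by $u$. Also $\|u\|/n=O(\Delta)$. So Lemma~\ref{match} gives
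\begin{equation}\label{key}
(2-s)|H|+2P\le Q+O(\Delta).
\end{equation}

\paragraph{The case $s=2$.}
Clearly $H$ is $F$-free. By~\eqref{key},
\[
|H|-w(V)=Q-P=\tfrac13(P+Q)+\tfrac23(Q-2P)\ge\tfrac13(P+Q)-O(\Delta).
\]
Now $\Delta\le2n^{r-1}+(P+Q)/n$ and $P+Q=\|w-\one_H\|$. For large $n$ we conclude that
\[
\tfrac14\|w-\one_H\|\le|H|-w(V)+O(n^{r-1}).
\]
This is Theorem~\ref{stab}(c). It also implies $w(V)\le\ex(n,F)+O(n^{r-1})$, the third line of Theorem~\ref{main}.

\paragraph{The case $s=1$.}
By~\eqref{key}, $w(V)\le O(\Delta)$. If $w(V)\ge0$, then Lemma~\ref{norm} gives $\|w\|=O(n^r)$, so $\Delta=O(n^{r-1})$. This completes the proof of Theorem~\ref{main}.

Suppose that $F$ is not an expanded triangle. Then $z\le(r-1)/2$, so $\theta=z/(r-z)\le(r-1)/(r+1)$. We have
\[
|H|\le\theta Q+O(\Delta).
\]
For $z=0$ this holds because $u\le0$. For $z\ge1$ it follows from Lemma~\ref{expand}, applied to $\{e:u(e)\ge1\}$ and $\{e:u(e)\le-1\}$. Adding~\eqref{key} and halving gives $|H|+P\le\frac r{r+1}Q+O(\Delta)$. Therefore
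\[
\|w\|+(2r+1)w(V)=(2r+2)(|H|+P)-2rQ\le O(n^{r-1}+\|w\|/n).
\]
For large $n$, the term $O(\|w\|/n)$ is at most $\|w\|/(2r+2)$. Rearranging gives $\|w\|\le-(2r+2)w(V)+O(n^{r-1})$, as required in Theorem~\ref{stab}(b).

Finally, let $F$ be an expanded triangle. Fix $A\subseteq V$ of size $\lfloor n/2\rfloor$. Put $w(e)=1$ if $|e\cap A|$ is odd, and $w(e)=-1$ otherwise. Each vertex of $F$ lies in exactly two edges, so no copy of $F$ has three positive edges. Thus $w$ is $1$-bounded. A random $r$-set is positive with probability $\frac12+O(1/n)$, so $|w(V)|=O(n^{r-1})$. \qed

\paragraph{Remark.}
The error term in the second line of Theorem~\ref{main} is best possible for every $r$. Let $F$ have three edges on $r+1$ vertices. Among the $r$-subsets of $\Z/n\Z$, some sum occurs at least $\binom nr/n$ times. No two sets with this sum share $r-1$ vertices, so their indicator function is $1$-bounded.

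\section{Proof of Theorem~\ref{exact}}

Let $f_s(n)$ be the maximum total weight of an $s$-bounded weighting for the hypergraph $F$ in question. Clearly $f_2(n)\ge\ex(n,F)$. We use the following observation twice.
\begin{quote}
$(\dagger)$ If $w$ is $2$-bounded and $w\le1$, then $w(V)\le\ex(n,F)$. Equality holds exactly when $w$ is the indicator function of an extremal $F$-free $r$-graph.
\end{quote}
This holds because the positive edges of $w$ form an $F$-free $r$-graph.

\subsection*{A deletion inequality for $F_5$}

Let $F=F_5$, $s\in\{1,2\}$ and $m=n-3\ge3$. Let $w$ be $s$-bounded. Suppose that its maximum weight $a$ satisfies $a\ge s$ and is attained at $e=xyz$. Put $U=V\setminus e$. Let $\alpha$ and $\beta$ be the average weights of the triples meeting $e$ in exactly one and exactly two vertices, respectively.

For distinct $u,v\in U$, both $\{uvx,uvy,xyz\}$ and $\{xyz,xyu,zuv\}$ are copies of $F_5$. Averaging over $u,v$ and the orderings of $e$ gives
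\[
2\alpha\le s-a\le0,\qquad\alpha+\beta\le s-a .
\]
Since $w(V)=w(U)+a+3\binom m2\alpha+3m\beta$, we obtain
\begin{equation}\label{del}
w(V)\le w(U)+a-3m(a-s)+\tfrac32m(m-3)\alpha\le w(U)+s .
\end{equation}
Using $w(U)\le\binom m3a$ in the first inequality of~\eqref{del}, we also get
\begin{equation}\label{small}
w(V)\le2s\quad\text{if }n=6,\qquad w(V)\le5s-7(a-s)\quad\text{if }n=7 .
\end{equation}

\subsection*{Part (a)}

The edges of $F_5$ pairwise intersect. So the indicator function of a maximum matching shows that $f_1(n)\ge\lfloor n/3\rfloor$.

Let $n=5$. Any two triples lie in a common copy of $F_5$, so a nonnegative $1$-bounded weighting has total weight at most $1$. Otherwise we may assume $w(123)\le-1$. The other nine triples split into three copies of $F_5$:
\[
\{345,235,124\},\qquad\{145,135,234\},\qquad\{245,125,134\}.
\]
Hence $f_1(5)\le2$. For equality, put $w(145)=w(245)=w(345)=1$ and $w(123)=-1$, with all other weights $0$. A copy of $F_5$ with two positive triples contains $123$, so $w$ is $1$-bounded. Moreover $k+w\ge0$ for $k\ge1$.

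For $n\ge6$ we may assume $a\ge1$. By~\eqref{del} and induction, it suffices to prove $w(V)\le2$ for $n=6,7,8$. For $n=6$ this is~\eqref{small}. If $a\ge2$, it follows from~\eqref{small} for $n=7$, and from~\eqref{del} and $w(U)\le2$ for $n=8$.

So let $a=1$ and $m\in\{4,5\}$. Call a pair $pq\subseteq U$ \emph{special} if it is the symmetric difference of two positive triples in $U$. Let $\tau$ be the number of special pairs. For every pair $pq\subseteq U$, any two of $w(pqx),w(pqy),w(pqz)$ have sum at most $0$, so all three have sum at most $0$. If $pq$ is special, each of them is at most $-1$. Thus $\alpha\le-\tau/\binom m2$, and~\eqref{del} gives
\[
w(V)\le1+w(U)-\frac{3(m-3)}{m-1}\,\tau\le1+w(U)-\tau .
\]
It remains to check that $w(U)\le1+\tau$.
\begin{itemize}
\item If $m=4$ and $U$ contains $j$ positive triples, then $w(U)\le j\le1+\binom j2=1+\tau$.
\item If $m=5$ and $\tau\ge1$, use $w(U)\le f_1(5)=2$.
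\item If $m=5$ and $\tau=0$, no two positive triples in $U$ share a pair, so there are at most two of them. If there are two, they lie in a copy of $F_5$ inside $U$ whose third edge is negative. In all cases $w(U)\le1$.
\end{itemize}

\subsection*{Part (b)}

The triples through a fixed vertex form an $F_5$-free $3$-graph, so $\ex(n,F_5)\ge\binom{n-1}2$. We also have
\[
\ex(n,F_5)\ge\ex(n-3,F_5)+4 .
\]
To see this, glue a copy of $K_4^3$ to an $F_5$-free $3$-graph at a single vertex. In a copy $\{abc,abd,cde\}$ of $F_5$, the first two edges share two vertices and so lie in the same piece. The third edge then has two vertices in that piece and lies in it too. This is impossible.

For $n=5$, \eqref{avg} gives $f_2(5)\le6\le\ex(5,F_5)$. For $n\ge6$, by $(\dagger)$ it suffices to show that $a\ge2$ implies $w(V)<\ex(n,F_5)$. For $n=6$ and $n=7$, \eqref{small} gives $w(V)\le4$ and $w(V)\le10$, and both bounds are less than $\binom{n-1}2$. For $n\ge8$, \eqref{del} and induction give $w(V)\le\ex(n-3,F_5)+2<\ex(n,F_5)$.

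\subsection*{Part (c)}

We first show that there is $c=c(r)>0$ such that, for large $n$,
\begin{equation}\label{inc}
\ex(n+1,T_r)\ge\ex(n,T_r)+cn^{r-1}.
\end{equation}
Let $H$ be an extremal $T_r$-free $r$-graph on $n$ vertices. Since $T_r$ is not $r$-partite, $|H|\ge\lfloor n/r\rfloor^r$. Call a pair of vertices \emph{robust} if, for every set of $r-1$ other vertices, some edge of $H$ contains the pair and avoids that set. Call an edge \emph{good} if all its pairs are robust, and \emph{bad} otherwise. A pair that is not robust lies in $O(n^{r-3})$ edges, so there are $O(n^{r-1})$ bad edges. By averaging, at some vertex $x$ the good edges outnumber the bad edges by at least $cn^{r-1}$.

Delete the bad edges at $x$. Then add a new vertex $x'$ with the same link as $x$, and call the result $H'$. We have $|H'|\ge|H|+cn^{r-1}$.

Suppose that $H'$ contains a copy of $T_r$, with edges $A\cup\{y_1\}$, $A\cup\{y_2\}$ and $e$, where $y_1,y_2\in e$ and $e\cap A=\emptyset$. The copy uses both $x$ and $x'$, and no edge contains both. So by symmetry we may assume that $x\in A$ and $x'\in e\setminus\{y_1,y_2\}$. Then $y_1y_2$ lies in a good edge of $H$ and is therefore robust. Hence some edge of $H$ contains $y_1y_2$ and avoids $A$. Together with $A\cup\{y_1\}$ and $A\cup\{y_2\}$, it forms a copy of $T_r$ in $H$. This contradiction proves~\eqref{inc}.

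Now let $w$ be $2$-bounded, with maximum weight $a\ge2$ attained at $e$. For distinct $x,y\in e$ and any $(r-1)$-set $A$ disjoint from $e$, we have $w(A\cup\{x\})+w(A\cup\{y\})\le2-a$. At most $r^2n^{r-2}$ sets meet $e$ in two or more vertices. So for large $n$, the total weight of the sets meeting $e$ is at most
\[
-\frac r2(a-2)\binom{n-r}{r-1}+ar^2n^{r-2}\le2r^2n^{r-2}.
\]
Put $g(n)=f_2(n)-\ex(n,T_r)\ge0$. By~\eqref{inc}, for large $n$,
\begin{equation}\label{prog}
w(V)\le f_2(n-r)+2r^2n^{r-2}\le\ex(n,T_r)+g(n-r)-1 .
\end{equation}
With $(\dagger)$, this gives $g(n)\le\max\{0,g(n-r)-1\}$ for large $n$. Hence $g(n)=0$ for all sufficiently large $n$. Once $g(n-r)=0$, \eqref{prog} shows that no extremal weighting has $a\ge2$, and $(\dagger)$ identifies the extremal weightings. \qed

\section{Proof of Theorem~\ref{counter}}

All weightings in this section take values in $\{-1,0,1\}$, so adding $k\ge1$ makes them nonnegative.

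\subsection*{Part (a)}

Partition $V$ into classes $V_1,\dots,V_L$. To a triple whose vertices have class indices $i\le j\le\ell$, give the weight
\[
\begin{cases}-1&\text{if }i=j=\ell,\\ +1&\text{if }i=j<\ell,\\ \phantom{+}0&\text{if }i<j.\end{cases}
\]
Consider a $4$-set, and let $b$ be the number of its vertices in the first class that it meets.
\begin{itemize}
\item If $b=4$, its weight is $-4$.
\item If $b=3$, its weight is $-1+1+1+1=2$.
\item If $b=2$, its weight is $1+1+0+0=2$.
\item If $b=1$, three of its triples have weight $0$, so its weight is at most $1$.
\end{itemize}
After adding $k$ to every weight, the weighting is therefore $(K_4^3,4k+3)$-free.

Let $0<x<1$ and $y=1-x$. Take $|V_i|=(xy^{i-1}+o(1))n$ for $i<L$, and put the remaining vertices in $V_L$. As $n\to\infty$ and then $L\to\infty$, the average weight before adding $k$ tends to
\[
(3x^2y-x^3)\sum_{i\ge0}y^{3i}=\frac{3x-4x^2}{3-3x+x^2}.
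\]
At $x=(4-\sqrt7)/3$, this equals $(23\sqrt7-56)/(14+\sqrt7)=2\sqrt7-5=0.291502\ldots$

\subsection*{Part (b)}

We need weightings in which every $(r+1)$-set has weight at most $1$, while the average weight is at least a positive constant.

\paragraph{The case $r=4$.}
Let $\Gamma=\mathbb F_2^3$ and let $128$ divide $n$. Split $V$ into two equal halves. Label the vertices with elements of $\Gamma\times\Gamma$, using each label equally often in each half. The \emph{type} of a pair inside a half is the sum of its two labels. Define $w_4$ as follows.
\begin{itemize}
\item Consider a $4$-set made of a pair of type $(g,h)$ in one half and a pair of type $(g',h')$ in the other. Its weight is $-1$ if $g=g'=0$. Its weight is $+1$ if
\[
g=0\ \text{ and }\ g'=h\ne0,\qquad\text{or}\qquad g'=0\ \text{ and }\ g=h'\ne0 .
\]
\item Consider a $4$-set with exactly three vertices in one half. Its weight is $-1$ if their three labels have the same first coordinate and at least two of these labels are equal.
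\item All other weights are $0$.
\end{itemize}

We check that every $5$-set has weight at most $1$. This is clear unless it contains two positive $4$-sets. In that case it consists of a triple in one half and a pair, of type $(g',h')$ say, in the other. The three pairs of the triple have types $(g_i,h_i)$, $i=1,2,3$, which sum to zero. Suppose that the first two give positive $4$-sets.

If $g'=0$, then $g_1=g_2=h'$. So $g_3=0$, the third pair gives weight $-1$, and the total is at most $1$.

If $g'\ne0$, then $(g_1,h_1)=(g_2,h_2)=(0,g')$. So the third pair has type $(0,0)$ and gives weight $0$. Both $4$-sets containing the triple have weight $-1$, and the total is $0$.

As $n\to\infty$, a random $4$-set splits $2+2$ with probability tending to $3/8$, and $3+1$ with probability tending to $1/2$. Its labels are asymptotically independent and uniform. So the limiting average weight is at least
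\[
\frac38\Big(2\cdot\frac18\cdot\frac78\cdot\frac18-\frac1{64}\Big)-\frac12\cdot\frac1{64}\cdot\frac38=\frac3{2048}>0 .
\]

\paragraph{The case $r\ge5$.}
Take $w_4$ on an $n$-set $B$, and add disjoint sets $Z_1,\dots,Z_{r-4}$, each of size $\lfloor\varepsilon n\rfloor$. An $r$-set $e$ with exactly one vertex in each $Z_i$ gets weight $w_4(e\cap B)$. An $r$-set with two vertices in one $Z_i$ and one vertex in each of the others gets weight $-1$. All remaining $r$-sets get weight $0$.

An $(r+1)$-set containing a positive $r$-set is of one of two kinds. If it has five vertices in $B$ and one in each $Z_i$, its weight is the $w_4$-weight of those five vertices, which is at most $1$. Otherwise it has four vertices in $B$, two in one $Z_i$, and one in each of the others. It then contains two positive and four negative $r$-sets, so its weight is $-2$.

The total weight is at least $\big(c\,\varepsilon^{r-4}-C\varepsilon^{r-3}-o(1)\big)n^r$, where $c,C>0$ depend only on $r$. The coefficient is positive for a small fixed $\varepsilon$, which completes the proof. \qed

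\end{document}
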